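# Optimal packings of d+2 lines in ℝ^d in all but finitely many dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal arrangement of $d+2$ lines in $\mathbb R^d$, and prove that it is unique, for $d=8$ and for every $d\ge 299$ with $d\not\equiv1\pmod 3$. Together with the theorem of Bukh and Cox for $d\equiv 1\pmod 3$, this gives the minimum coherence in all but finitely many dimensions. The proofs are not computer assisted.

## 1. Introduction

The *coherence* of unit vectors $x_1,\dots,x_n$ is $\max_{i\ne j}|\langle x_i,x_j\rangle|$. Throughout, $n=d+2$, and $\mu_d$ is the least coherence of $n$ unit vectors in $\mathbb R^d$. Two matrices are *equivalent* if they are conjugate by a signed permutation matrix. Equivalence classes of Gram matrices correspond to isometry classes of codes in $\mathbb{RP}^{d-1}$.

### Previous results

The case $d=2$ is elementary. Fejes Tóth [3] solved $d=3$, and Fickus, Jasper and Mixon [4] solved $d=4$. Bukh and Cox [2] proved $\mu_d\ge 3/(2d+1)$, with equality exactly when $d\equiv1\pmod3$. Mixon and Parshall [6] classified the optimal codes for $d=5,6$ by computer. They singled out $d=8$, where Sloane's tables [7] give a putative optimum, as the next open case. To my knowledge, $\mu_d$ was not known for any $d>6$ with $d\not\equiv1\pmod 3$.

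### New results

**Theorem 1.** We have $\mu_8=1/(1+2\sqrt5)$, the positive root of $19x^2+2x-1$. The optimal code is unique up to isometry.

This confirms the optimality of the matrix $G_8$ displayed in [6].

To state the second result, suppose that the index set is partitioned into $V_1,V_2,V_3$. Let $E$ be a symmetric matrix with entries in $[0,1]$ that vanishes inside each part. The associated *three-part matrix* is
$$C_{ij}=1\ \text{ inside a part},\qquad C_{ij}=-1+2E_{ij}\ \text{ between parts}.$$

Write $n=3m+r$ with $r\in\{1,2\}$ and $m\ge3$, and put $\nu=m+r-2$. For $K\in[0,m]$ let
$$e_j(K)=\min\{1,\max\{0,K-j+1\}\},\qquad Q(K)=\sum_{j=1}^m e_j(K)^2=\lfloor K\rfloor+(K-\lfloor K\rfloor)^2 .$$
Let $H(K,L)$ be the three-part matrix with $V_1=\{0,\dots,m\}$, $V_2=\{0',\dots,m'\}$ and $|V_3|=\nu$, in which the only nonzero weights are among
$$E_{00'}=1,\qquad E_{j0'}=e_j(K),\qquad E_{0j'}=e_j(L)\qquad(1\le j\le m).$$
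For $\varepsilon=\pm1$ put
$$F_\varepsilon(\rho,K)=\frac{(1+\varepsilon)\rho^2}{\nu}-\varepsilon\rho-m-\frac{(\rho+\varepsilon K)^2}{\rho^2-\varepsilon\rho-Q(K)} .$$

**Theorem 2.** The system $F_+=F_-=0$ has a unique solution $(\rho_n,K_n)$ in $[m,m+1]\times[0,m]$. The matrix
$$\frac{2\rho_nI-H(K_n,K_n)}{2\rho_n-1}$$
is the Gram matrix of $d+2$ unit vectors in $\mathbb R^d$. If $d\ge299$, that is, $m\ge100$, then it is the unique optimal Gram matrix up to equivalence, and
$$\mu_d=\frac1{2\rho_n-1}.$$
In particular,
$$\frac1{\mu_d}=\frac{2d+1}3-c+O(1/d),\qquad c=\begin{cases}4\sqrt3-20/3,& d\equiv0\pmod 3,\\ 4\sqrt2-16/3,& d\equiv2\pmod 3.\end{cases}$$

The dimensions $9\le d\le297$ with $d\not\equiv1\pmod3$ are not settled here. For them, Theorem 2 gives only an upper bound on $\mu_d$.

Working with the kernel of the Gram matrix is the idea of Bukh and Cox, who also gave a planar proof of their bound using hexagons. The sign condition in Lemma 4(a) is familiar from work on projection constants and graph eigenvalues [1, 5]. Lemma 4(b) is a relative of [4, Lemma 6]. The main new tool is the decomposition of Section 3, which comes from a largest triangle in a zonogon.

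## 2. An eigenvalue problem and the constructions

Let $\mathcal C_n$ be the set of symmetric $n\times n$ matrices with unit diagonal and entries in $[-1,1]$. Order eigenvalues decreasingly, and put
$$\Lambda=\max_{C\in\mathcal C_n}\lambda_2(C).$$

If $G$ is the Gram matrix of $n$ unit vectors in $\mathbb R^d$ with coherence $\mu$, then $C=I+(I-G)/\mu$ lies in $\mathcal C_n$ and has $\lambda_1=\lambda_2=1+1/\mu$. Conversely, if $C\in\mathcal C_n$ has $\lambda_1=\lambda_2=\lambda>1$, then $(\lambda I-C)/(\lambda-1)$ is such a Gram matrix, with coherence at most $1/(\lambda-1)$.

Lemma 4 will show that every maximizer of $\lambda_2$ has $\lambda_1=\lambda_2$. Therefore $\mu_d=1/(\Lambda-1)$, and optimal Gram matrices correspond exactly to maximizers.

We use one result from the literature.

> **Isotropic measure lemma (Bukh–Cox [2]).** If $x,x'$ are independent, identically distributed random vectors in $\mathbb R^2$ with $\mathbb E\,xx^T=I/2$, then $\mathbb E|\langle x,x'\rangle|\le2/3$.

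Apply this to the rows, scaled by $\sqrt{n/2}$, of an $n\times2$ matrix with orthonormal columns. It shows that every rank-two orthogonal projection $P$ has $\sum|P_{ij}|\le4n/3$. Hence, for every $n$,
$$\lambda_2(C)\le\tfrac12\big(\lambda_1(C)+\lambda_2(C)\big)\le 2n/3\qquad(C\in\mathcal C_n).\tag{1}$$
Also $\operatorname{tr}C^2\le n^2$, so at most two eigenvalues of $C$ exceed $n/\sqrt3$.

From now on $\{k,l,o\}=\{1,2,3\}$ and $h=1/\rho$. For a three-part matrix, $Cx=2\rho x$ holds if and only if there are $v_1,v_2,v_3$ with
$$x_i=v_k+h\sum_jE_{ij}x_j\quad(i\in V_k),\qquad S_k:=\sum_{i\in V_k}x_i=-\rho(v_l+v_o).\tag{2}$$
Indeed, the second set of equations says that $v_k=(S_k-S_l-S_o)/(2\rho)$.

**Lemma 3.** The solution $(\rho_n,K_n)$ exists and is unique. The two largest eigenvalues of $H(K_n,K_n)$ equal $2\rho_n$, and $2\rho_n>\lfloor2n/3\rfloor$. If $m\ge100$, then $\rho_n-m>0.17$ for $r=1$, and $\rho_n-m>0.535$ for $r=2$.

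*Proof.* The function $Q$ is increasing and 2-Lipschitz, and $Q(K)\le K$. Differentiation shows that $F_-$ is strictly increasing in both variables on the rectangle. The last fraction in $F_+$ equals $(1+hK)^2/(1-h-h^2Q)$, so $F_+$ is strictly increasing in $\rho$ and strictly decreasing in $K$. This gives uniqueness.

Since $F_-(m,K)\le0<F_-(m+1,K)$, the equation $F_-=0$ defines a continuous function $\rho(K)$. Put $\theta=\rho-m$.

- At $K=0$ we have $\theta=\rho/(\rho+1)\ge3/4$, so $F_+\ge3\theta-\rho/(\rho-1)>0$.
- At $K=m$ we have $\rho=m$, so $F_+\le 2m/(m-1)-4m/(m-2)<0$.

Thus a solution exists, and it has $K<m$ and $\theta>0$.

Solve the two equations for $1-hK$ and $1+hK$, and add. This gives
$$2=\sqrt{\theta(1+h-h^2Q)}+\sqrt{\big(\theta+2\rho(\rho-\nu)/\nu\big)(1-h-h^2Q)}.\tag{3}$$
For $r=2$ it follows that $2\le\sqrt\theta\,(\sqrt{1+h}+\sqrt{3-h})$. So $\theta>1/2$ always, and $\theta>0.535$ if $h\le0.01$. For $r=1$ and $m\ge100$ it follows that
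$$2\le\sqrt{1.01\,\theta}+\sqrt{\theta+2(1+\theta)(1+\theta/99)}.$$
The right side is less than $1.99995$ at $\theta=0.17$, so $\theta>0.17$.

For $H(K,L)$ we have $\|E\|\le1+\sqrt m<\rho$, so the $v_k$ determine $x$ in (2). For $L=K$ and $(v_1,v_2)=(1,\varepsilon)$, we find
$$x_0=\frac{1+\varepsilon hK}{1-\varepsilon h-h^2Q},\qquad x_j=1+\varepsilon he_jx_0\quad(1\le j\le m),$$
with $x_{j'}=\varepsilon x_j$ for $0\le j\le m$, and $v_3=-(1+\varepsilon)\rho/\nu$. The remaining equations in (2) are then equivalent to $F_\varepsilon(\rho,K)=0$.

Thus $2\rho_n$ is a double eigenvalue. It is the largest eigenvalue because $\lfloor2n/3\rfloor\ge3n/5>n/\sqrt3$. ∎

Equation (3) gives $\sqrt\theta+\sqrt{3\theta+4-2r}=2+O(1/m)$. Hence $\theta=3-2\sqrt2+O(1/m)$ for $r=1$, and $\theta=4-2\sqrt3+O(1/m)$ for $r=2$. The asymptotic formula in Theorem 2 therefore follows from the exact one.

For $n=10$ we use the blow-up construction of [2]. The circulant matrix with first row $(1,1,-1,-1,1)$ has largest eigenvalue $1+\sqrt5$, with multiplicity two. Its tensor product with the $2\times2$ all-ones matrix shows that
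$$\Lambda\ge2+2\sqrt5\qquad(n=10).\tag{4}$$

## 3. The structure of a maximizer

Let $n\ge10$ with $3\nmid n$, and let $C$ be any maximizer. Write $\Lambda=2\rho=2/h$. By Lemma 3 and (1),
$$\lfloor 2n/3\rfloor<\Lambda\le2n/3.$$
In particular, $\Lambda$ is not an integer. Call a pair $\{i,j\}$ *fractional* if $|C_{ij}|<1$.

**Lemma 4.**

(a) We have $\lambda_1(C)=\Lambda$. There are nonzero vectors $y_1,\dots,y_n$ spanning $\mathbb R^2$ such that
$$\sum_jC_{ij}y_j=\Lambda y_i,\qquad C_{ij}\langle y_i,y_j\rangle=|\langle y_i,y_j\rangle|.$$

(b) The fractional pairs are disjoint, and there are at most two of them.

(c) If $y_j=y_{j'}$, then columns $j$ and $j'$ of $C$ are equal.

*Proof.* (a) We know that $\lambda_3(C)<\Lambda$. Let the one or two columns of $U$ be an orthonormal basis of the $\Lambda$-eigenspace.

No $C'\in\mathcal C_n$ has $U^T(C'-C)U\succ0$, since a small step towards such a $C'$ would increase $\lambda_2$. By separation, there is a nonzero $M\succeq0$ such that $C$ maximizes $\operatorname{tr}(UMU^TC')$ over $C'\in\mathcal C_n$. The rows $y_i$ of $UM^{1/2}$ then satisfy both displayed identities.

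If the $y_i$ spanned only a line, every nonzero $y_i$ would satisfy $\Lambda|y_i|=\sum_j|y_j|$. Then $\Lambda$ would be the number of nonzero $y_i$, an integer. So they span a plane, and $\lambda_1(C)=\Lambda$.

If some $y_i$ were zero, deleting that index and using (1) would give $\Lambda\le2(n-1)/3\le\lfloor2n/3\rfloor$, which is false.

(b) Let $Y$ have rows $y_i$. Suppose that $\Delta$ is symmetric, is supported on fractional pairs, and has $Y^T\Delta Y=0$. For small $\epsilon$, the matrix $C+\epsilon\Delta$ is a maximizer, by the min–max principle. By (a), its largest eigenvalue is $\Lambda$. The columns of $Y$ have Rayleigh quotient $\Lambda$, so they are eigenvectors, and $\Delta Y=0$.

A fractional pair has $y_i\perp y_j$. If $\{i,j\}$ and $\{i,j'\}$ are both fractional, then $y_j\parallel y_{j'}$. So there is a nonzero $\Delta$ supported on these pairs with $\Delta_{ij}y_j+\Delta_{ij'}y_{j'}=0$.

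If there are three disjoint fractional pairs, the three traceless symmetric matrices $y_iy_j^T+y_jy_i^T$ are linearly dependent, and a dependence defines $\Delta$.

In both cases $Y^T\Delta Y=0$ but $\Delta Y\ne0$, a contradiction.

(c) We have $C_{jj'}=1$. Average $C$ with its conjugate by the transposition $(j\,j')$. The columns of $Y$ remain $\Lambda$-eigenvectors, so the average is a maximizer. If $C_{ij}\neq C_{ij'}$ for some $i$, the average violates (b). ∎

### 3.1 A largest triangle

Consider the centrally symmetric polygon
$$Z=\Lambda^{-1}\sum_j[-y_j,y_j].$$
By Lemma 4(a), $y_i$ lies in $Z$ and maximizes $\langle y_i,\cdot\rangle$ there. So $y_i\in\partial Z$.

Choose a triangle $v_1v_2v_3\subseteq Z$ of largest area, oriented counterclockwise. Signed area is affine in each vertex, so we may take the $v_k$ to be vertices of $Z$. For $(k,l,o)$ in cyclic order, put
$$D_k=\det(v_l,v_o),\qquad\psi_k(z)=\det(z,v_l-v_o).$$
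Scale the $y_i$ so that $D_1+D_2+D_3=1$. Then $\sum D_kv_k=0$ and $\sum\psi_k=0$. The functional $\psi_k$ attains its maximum on $Z$ at $v_k$, and
$$\psi_k(v_k)=1-D_k,\qquad\psi_k(v_l)=\psi_k(v_o)=-D_k.$$
Since $-v_l\in Z$, we have $D_k\le1/2$ for all $k$, and hence $D_k\ge0$. Put $\sigma_k=D_k/(1-D_k)\le1$.

Each vertex has a unique expression $v_k=\Lambda^{-1}\sum_j\epsilon_{kj}y_j$ with $\epsilon_{kj}=\pm1$, and $\epsilon_{kj}\psi_k(y_j)\ge0$. For fixed $j$ the three signs are not all equal, since otherwise all $\psi_k(y_j)$ would vanish. Replace $y_j$ by $-y_j$ where necessary, and $C$ by the corresponding equivalent matrix, so that exactly one of the three signs is positive. Define
$$V_k=\{j:\epsilon_{kj}=1\},\qquad n_k=|V_k|.$$
Because the $v_k$ are vertices, **parallel vectors $y_j$ lie in the same part**.

We have $\sum_{j\in V_k}y_j=-\rho(v_l+v_o)$. Applying $\psi_k$ gives
$$\sigma_k\le hn_k/2,\qquad\text{equivalently}\qquad D_k\le\frac{n_k}{\Lambda+n_k}.\tag{5}$$
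If $D_o=0$, then $\sigma_k=\sigma_l=1$ and $n\ge2\Lambda$, which is false. So all $D_k$ are positive.

Let $i\in V_k$. The inequalities $\psi_l(y_i),\psi_o(y_i)\le0$ place $y_i$ in $\operatorname{cone}(v_k-v_l,v_k-v_o)$. After possibly exchanging $l$ and $o$, the point $y_i$ therefore lies on the short arc of $\partial Z$ from $v_k$ to $-v_o$.

Each side of $Z$ on this arc reverses the signs of one parallel class of generators, and no class is reversed twice. Comparing the endpoints shows that exactly the generators in $V_l$ are reversed. So in every representation $\Lambda^{-1}\sum c_jy_j$, $|c_j|\le1$, of a point of this arc, the coefficients are $1$ on $V_k$ and $-1$ on $V_o$. This applies in particular to row $i$ of $C$.

Thus $C$ is a three-part matrix, and (2) holds with $x_i=y_i$. Regard $E$ as a weighted graph. We have shown that each vertex has neighbours in at most one other part.

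### 3.2 Corners

Let $V_{kl}$ be the set of vertices in $V_k$ with a neighbour in $V_l$. The bipartite weighted graph on $V_{kl}\cup V_{lk}$ is the *corner* $kl$. The three corners are vertex-disjoint. An isolated vertex $i\in V_k$ has $y_i=v_k$.

For $i\in V_{kl}$, write
$$y_i=\xi_iv_k+\eta_iv_l,\qquad p_i=h\sum_jE_{ij}.$$
Here $\xi_i,\eta_i\ge0$, and (2) becomes
$$\xi_i=1+h\sum_jE_{ij}\eta_j,\qquad\eta_i=h\sum_jE_{ij}\xi_j.\tag{6}$$
The *slope* $s_i=\eta_i/\xi_i$ satisfies $s_i\le\sigma_l$, because $\psi_l(y_i)\le0$. Equality holds exactly when $\psi_l(y_i)=0$. Define
$$a_{kl}=\sum_{i\in V_{kl}}(\xi_i-1)=\sum_{j\in V_{lk}}p_j\eta_j,\qquad b_{kl}=\sum_{i\in V_{kl}}\eta_i,\qquad B_{kl}=1+hb_{kl}.$$
By (6),
$$b_{kl}=h\sum_{i\in V_{kl},\,j\in V_{lk}}E_{ij}(\xi_i\xi_j-\eta_i\eta_j)=b_{lk}.$$
When the corner is fixed, we write just $b$ and $B$. We have $1\le\xi_i\le B$ and $p_i\le\eta_i\le Bp_i$.

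Corners have a staircase shape. For $i\in V_{kl}$ and distinct $j,j'\in V_{lk}$,
$$E_{ij}>0\ \text{ and }\ s_{j'}\ge s_j\quad\Longrightarrow\quad E_{ij'}=1.\tag{7}$$
Indeed, if $s_{j'}>s_j$, the angle from $y_i$ to $y_{j'}$ is smaller than the angle to $y_j$, which is at most $\pi/2$. If the slopes are equal, then $y_j=y_{j'}$, since both lie on $\partial Z$. In that case Lemma 4(b) and (c) apply.

A *top vertex* of $V_{kl}$ is a vertex $t$ of largest slope. By (7), it is adjacent to all of $V_{lk}$. All these edges have weight 1, except possibly one edge $tj$, and then $t$ is the only neighbour of $j$. So $B-\xi_t$ is either $0$ or $h^2E_{tj}(1-E_{tj})\xi_t$. Consequently
$$B\le(1+h^2/4)\xi_t,\qquad s_t\le(1+h^2/4)p_t,\qquad p_t\le h|V_{lk}|\le p_t+h.\tag{8}$$

**Lemma 5.** Suppose that the slopes are at most $s$ on $V_{kl}$ and at most $u$ on $V_{lk}$, where $0<s,u\le1$. Then $a_{kl}\le ub$, with equality only if all slopes on $V_{lk}$ equal $u$. Likewise $a_{lk}\le sb$. Moreover,
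$$s\,a_{kl}+u\,a_{lk}\le su\,b+hb^2/B.\tag{9}$$

*Proof.* Let $i$ range over $V_{kl}$ and $j$ over $V_{lk}$. By (6), $\xi_i-1\le u\eta_i$, which gives the first assertions.

Put $\gamma=h\sum E_{ij}\eta_i\eta_j\le hb^2$. Expanding $h\sum E_{ij}(s\xi_i-\eta_i)(u\xi_j-\eta_j)\ge0$ gives
$$s\sum_i\xi_i(\xi_i-1)+u\sum_j\xi_j(\xi_j-1)\le su(b+\gamma)+\gamma.$$
Also
$$Ba_{kl}-\sum_i\xi_i(\xi_i-1)=\sum_i(\xi_i-1)(B-\xi_i)\le u\sum_i\eta_i(B-\xi_i)=u(hb^2-\gamma),$$
and similarly on the other side. Combining these,
$$B(sa_{kl}+ua_{lk})\le suBb+su\,hb^2+(1-su)\gamma\le suBb+hb^2.\qquad∎$$

Define a symmetric $3\times3$ matrix $T$ by
$$T_{kk}=n_k+a_{kl}+a_{ko},\qquad T_{kl}=\rho+b_{kl}.$$
The second set of equations in (2) says that each row of $T$ is a linear relation among $v_1,v_2,v_3$. Hence $T$ is a positive multiple of $DD^T$, where $D=(D_1,D_2,D_3)^T$. In particular $T\succeq0$, and
$$n_k=2\rho\sigma_k+(\sigma_kb_{kl}-a_{kl})+(\sigma_kb_{ko}-a_{ko}),\tag{10}$$
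$$2(\rho+b_{kl})\le T_{kk}+T_{ll},\tag{11}$$
$$B_{kl}/B_{lo}=D_k/D_o,\qquad b_{ko}-b_{lo}=\sigma_o(T_{kk}-T_{ll}).\tag{12}$$
Both brackets in (10) are nonnegative, by Lemma 5.

## 4. Proof of Theorem 1

Let $n=10$. By (1) and (4), $0.3\le h\le(\sqrt5-1)/4$, so $h^2<0.0955$. Order the parts so that $n_1\ge n_2\ge n_3$.

### Case A: the sizes are not (4,3,3)

The sizes then majorize $(4,4,2)$. By (5) and strict concavity,
$$1\le\sum_k\frac{n_k}{\Lambda+n_k}\le\frac8{\Lambda+4}+\frac2{\Lambda+2}.$$
This means $\Lambda\le2+2\sqrt5$. By (4), equality holds throughout. So the sizes are $(4,4,2)$, and $\sigma_k=hn_k/2$ for each $k$.

By (10) and Lemma 5, all slopes on $V_{kl}$ equal $\sigma_l$. By (7), each nonempty corner is an all-ones block or a single edge. Then (6) shows that $\xi$ is constant on the corner, so $p_i=s_i$.

By (12), $B_{12}/B_{13}=B_{12}/B_{23}=(1+\sqrt5)/2$. So corner 12 is nonempty, and it is a $2\times2$ block of ones. For this block, $B_{12}=1/(1-4h^2)=(1+\sqrt5)/2$. The other two corners are therefore empty, and $C$ is determined up to equivalence.

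### Case B: the sizes are (4,3,3)

We derive a contradiction. By (5), we have $\sigma_1\le2h$, $\sigma_2,\sigma_3\le3h/2$ and $D_2,D_3<0.317$. So $D_1>0.366$, and (12) gives
$$B_{12},B_{13}>1.15\,B_{23}.\tag{13}$$

Suppose that a top vertex $t\in V_{kl}$ has $f\ge1$ edges of weight 1. One of them leads to a top vertex of $V_{lk}$. Since $\xi_t-1\le\sigma_k\sigma_l\xi_t$, we have $1/\xi_t\ge1-3h^2>0.71$. Now (6) and (8) give
$$s_t/h\ge0.97+0.71(f-1).$$
Thus $f\le2$ if $l=1$, and $f\le1$ otherwise.

Write corner $1l$, for $l=2,3$, as a matrix whose columns are indexed by $V_{1l}$. By (13), it is neither empty nor a single edge, since a single edge has $B\le1/(1-h^2)$. By (7), up to zero rows and columns, it is
$$\begin{pmatrix}1&w\\w'&0\end{pmatrix}\quad\text{or}\quad\begin{pmatrix}1&1&w\\w'&0&0\end{pmatrix},\qquad0\le w,w'<1.$$

The second form cannot occur with $w'=0$. If it did, its row vertex would have slope $h(2+w)$, forcing $\sigma_1=2h$. By (10) and Lemma 5, every vertex of $V_{21}\cup V_{31}$ would then have slope $\sigma_1$. All their vectors would lie in $\ker\psi_1$, giving parallel vectors in different parts.

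So each of the corners 12 and 13 contains a fractional pair. By Lemma 4(b), each contains exactly one, and corner 23 contains none. Hence corner 23 is empty or is a single edge of weight 1.

Put $c_l=4hb_{1l}-a_{1l}-a_{l1}$. For the remaining shapes, with $0<w<1$, solving (6) gives
$$c_l=2h^2(1+w-w^2)/\delta,$$
where $\delta$ and $hb_{1l}$ are as follows.

| shape of corner $1l$ | $\delta$ | $hb_{1l}$ |
|---|---|---|
| I: $(1\ \ w)$ or its transpose | $1-h^2(1+w^2)$ | $h^2(1+w)/\delta$ |
| II: rows $(1\ \ 1)$ and $(w\ \ 0)$ | $1-2h^2-h^2(1-h^2)w^2$ | $h^2(2+w-h^2w^2)/\delta$ |

Let $M$ be the Gram matrix of the three unit vectors $(1,0)$ and $(-2h,\pm\sqrt{1-4h^2})$. Since $a_{23}=a_{32}=hb_{23}$, we obtain
$$0\le\operatorname{tr}(MT)=2(1+8h-1/h)B_{23}-c_2-c_3.$$
Put $c_0=2h^2/(1-2h^2)$. Then
$$h(1-2h^2)(1+8h-1/h-c_0)=(4h^2+2h-1)(1+h-4h^2)\le0.$$
Therefore $c_2+c_3\le2c_0B_{23}$. We contradict this by showing that $c_l>c_0B_{23}$ for both $l$.

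*Shape I.* Here $B_{1l}<1.24$. If corner 23 were nonempty, then $B_{23}=1/(1-h^2)$, and (13) would give $B_{1l}>1.15/0.91>1.263$. So $B_{23}=1$. Also $hb_{1l}>0.15$ forces $w>0.2$. The inequality $c_l>c_0$ is equivalent to $w(1-3h^2)>h^2$, which therefore holds.

*Shape II.* Here $\delta\le(1-2h^2)(1-h^2w^2)$, so
$$c_l\ge c_0\,\frac{1+w-w^2}{1-h^2w^2}>c_0.$$
This suffices if $B_{23}=1$. Otherwise $hb_{1l}>0.263$, which forces $w>0.2$. Then $w(1-2h^2)>h^2$, which says that the displayed fraction exceeds $1/(1-h^2)=B_{23}$.

Case B is impossible, and Theorem 1 follows. ∎

## 5. Proof of Theorem 2

It remains to prove optimality and uniqueness. Let $m\ge100$, so that $h<0.01$. Put $\theta=\rho-m$ and $\ell=n-3\rho$. Since $\rho\ge\rho_n$, Lemma 3 gives
$$r=1:\ \ \theta>0.17,\ \ \ell<0.49;\qquad\qquad r=2:\ \ \theta>0.535,\ \ \ell<0.395.$$
Steps 1–3 show that almost all the weight of $E$ meets two vertices. Step 4 shows that all of it does. Step 5 solves the resulting equations.

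### Step 1. The corners are small and the parts are balanced

Sum (10) over $k$, using $\sum_k1/(1+\sigma_k)=2$. This gives
$$\ell=2\rho\sum_k\frac{(\sigma_k-1/2)^2}{1+\sigma_k}+\sum_{k\ne l}(\sigma_kb_{kl}-a_{kl}).\tag{14}$$
All terms are nonnegative. Hence $0.44<\sigma_k<0.563$, so $0.3055<D_k<0.3603$ and $D_k/D_l<1.18$.

We first show that some corner has $B<1.2$. This is clear if a corner is empty. Otherwise take top vertices of $V_{12},V_{23},V_{31}$, labelled $1,2,3$ for the moment. Then
$$\det(y_1,y_2)=\xi_1\xi_2(D_3-s_2D_2+s_1s_2D_1)>0,$$
and cyclically. The three brackets have sum
$$1-D_1s_1(1-s_2)-D_2s_2(1-s_3)-D_3s_3(1-s_1).$$
The multilinear function $s_1(1-s_2)+s_2(1-s_3)+s_3(1-s_1)$ is less than $0.81$ at the vertices of $[0,0.563]^3$. So this sum exceeds $0.708$. Maximality of the triangle $v_1v_2v_3$ gives $0.708\min\xi_i^2\le1$. Thus $\min\xi_i<1.19$, and (8) proves the claim.

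Now fix a corner and put $\beta=hb$. Apply (9) with $(s,u)=(\sigma_l,\sigma_k)$ to its two terms in (14). This gives
$$\beta\Big(0.44-\frac{\beta}{0.44(1+\beta)}\Big)\le h\ell<0.005.$$
The left side is concave in $\beta$, and it exceeds $0.005$ at both $0.013$ and $0.2$. So $B<1.2$ implies $B<1.013$. This applies to one corner. By (12), the other two have $B<1.18\cdot1.013<1.2$, so it applies to all three.

By (12) again, all $\sigma_k<0.5065$. So (9) with $s=u=0.5065$ gives $a_{kl}+a_{lk}\le0.533\,b_{kl}$. Summing (11) gives
$$\sum_{k<l}(b_{kl}-a_{kl}-a_{lk})\le\ell.\tag{15}$$
Hence $\sum_{k<l}b_{kl}<1.05$. With $\kappa=1.011$, it follows that
$$\xi_i,\ B_{kl},\ D_k/D_l<\kappa,\qquad0.494<\sigma_k<\kappa/2,\qquad\eta_i<0.512.$$
Using (9) once more, with $s=u=\kappa/2$, we get
$$a_{kl}+a_{lk}\le0.53\,b_{kl},\qquad\sum_{k<l}b_{kl}\le\ell/0.47,\qquad\sum_{k\ne l}a_{kl}<0.56.\tag{16}$$

By (5) and (12),
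$$n_k\ge2\rho\sigma_k\ge\rho/\max B\ge\rho-1.05>m-1.$$
If two parts have size $m$, then (11) and (16) give $2\theta<0.56$, so $r=1$. After relabelling, the sizes are therefore $(m+1,m,m)$ if $r=1$, and $(m+1,m+1,m)$ if $r=2$.

**Hubs.** In each case we will designate two top vertices as *hubs*, with at most one on each side of a corner. For a given corner, let $J$ be $h$ times the total weight of its edges that avoid the hubs. Let $q_i$ be the contribution of these edges to $p_i$. The $q_i$ sum to $J$ on each side. Since distinct edges share at most one endpoint,
$$\sum_{\text{both sides}}q_i^2\le J^2+hJ,\qquad p_i+p_j\le J+3h\ \text{ for each such edge }ij.\tag{17}$$
In a corner without hubs, $J\le b$ and $a_{kl}+a_{lk}\le\kappa b(b+h)$.

### Step 2. The case r = 1

Take as hubs a top vertex of $V_{12}$ and a top vertex of $V_{13}$. We show that these exist, that each hub $t$ has $\eta_t>0.2$ and $b/\eta_t<1.55$ in its corner, and that $J<0.11$ in all three corners.

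By (11) and (16),
$$a_{21}+a_{31}\ge2\theta>0.34,\qquad b_{12},b_{13}<(1-2\theta+0.56)/2<0.61.$$
For $l=2,3$ we have
$$a_{l1}\le\sum_{i\in V_{1l}}\eta_i^2\le0.512^2+0.098^2<0.272.$$
Hence both $a_{21}$ and $a_{31}$ exceed $0.068$. By (12),
$$b_{13}\ge b_{23}+\sigma_3(1-a_{21}-a_{23})\ge0.494\cdot0.728>0.359,$$
and the same bound holds for $b_{12}$.

Fix corner $1l$, with hub $t$. Write $\eta=\eta_t$ and $R=b-\eta\ge J$. For $j\in V_{l1}$ we have $p_j=q_j+hE_{tj}$. So (17) gives
$$a_{1l}+a_{l1}\le\eta^2+\kappa(R^2+3hR+h\eta)\le\eta^2+R^2+0.011\eta+0.038R.$$
Since $0.359<b<0.61$, it follows that
$$b-a_{1l}-a_{l1}\ge b(0.989-b)+(2\eta-0.027)R\ge0.226+(2\eta-0.027)R.$$

The top vertex has the largest $\eta_i$ on its side, so $\eta b\ge a_{l1}>0.068$. In particular $2\eta>0.027$. Inserting the estimate for both corners into (15) gives
$$(2\eta-0.027)R<0.038,\qquad0.47\,b_{23}<0.038.$$
As $R<0.61$, we get $\eta R<0.028$. So $\eta^2=\eta b-\eta R>0.04$. Thus $\eta>0.2$, $R<0.11$ and $b_{23}<0.11$, which proves the claims.

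### Step 3. The case r = 2

Take as hubs top vertices $t\in V_{12}$ and $t'\in V_{21}$. We show that these exist, that $0.22<p_t,p_{t'}<0.362$ and $b_{12}<0.572$, and that $J<0.11$ in all three corners.

Write
$$b=b_{12},\quad a=a_{12},\quad a'=a_{21},\quad A=a+a',\quad x=b_{13}+b_{23}.$$
Let $z$ be the sum of the other four $a_{kl}$. Then $z\le0.53x$ and $z\le\kappa x(x+h)$. Since $2\theta-1>0.07$, the three inequalities (11) imply
$$a,a'\ge0.07-z,\qquad A\ge0.14+2x-2z,\qquad2b\le0.93+A+z.\tag{18}$$

By (16), $0.14+0.94x\le A\le0.53(0.841-x)$. So $x<0.21$ and $z\le0.223x<0.047$. Now (18) and $A\le0.53b$ give $b<0.665$ and
$$0.14+1.554x\le A<0.3525.\tag{19}$$
Hence $x<0.137$ and $z<0.021$. Therefore
$$a,a'>0.049,\qquad b\le(A+0.951)/2,\qquad b<0.65.$$
In particular corner 12 is nonempty, and $aa'\ge0.049\cdot0.091>hb^3$.

Put $s=s_t$ and $u=s_{t'}$. By Lemma 5, the numbers $sb-a'$ and $ub-a$ are nonnegative, and their product is at least $aa'-hb^3$. So
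$$b(s+u)\ge A+2\sqrt{aa'-hb^3}.$$
On the other hand, $p_t+p_{t'}+J\le b+h$, so (8) gives $s+u+J\le b+0.011$. Therefore
$$0\le bJ\le b(b+0.011)-A-2\sqrt{aa'-hb^3}.\tag{20}$$

Suppose that $A\ge0.21$. After substituting the bound $b\le(A+0.951)/2$, the expression $b(b+0.011)-A$ is decreasing in $A$ on the range (19), so it is less than $0.134$. But
$$2\sqrt{aa'-hb^3}\ge2\sqrt{0.049\cdot0.161-0.01\cdot0.65^3}>0.143.$$
This contradicts (20), so $A<0.21$.

Now (19) gives $x<0.046$, so $z<0.003$. By (18), $a,a'>0.067$ and $b\le(A+0.933)/2<0.572$. Using $A\ge0.14$ in the same way as before,
$$b(b+0.011)-A<0.154,$$
$$2\sqrt{aa'-hb^3}\ge2\sqrt{0.067\cdot0.073-0.01\cdot0.572^3}>0.109.$$
So (20) gives $bJ<0.045$ and $b(b+0.011)>0.249$. Hence $b>0.49$ and $J<0.092$.

For $i\in V_{12}\setminus\{t\}$ we have $p_i=q_i+hE_{it'}$. Therefore
$$0.067<a'\le\kappa(p_t^2+J^2+2hJ+hp_{t'}).$$
Since $p_{t'}<0.512$, this gives $p_t>0.22$. Likewise $p_{t'}>0.22$. Both are less than $0.362$, because their sum is at most $b+h$. In the other two corners, $J\le x<0.046$. This proves the claims.

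### Step 4. Every edge meets a hub

We now use the inner product from Lemma 4(a). Put
$$\hat v_k=D_kv_k,\qquad g_{kl}=-\langle\hat v_k,\hat v_l\rangle,\qquad N_k=|\hat v_k|^2=g_{kl}+g_{ko}.$$
For $i\in V_{kl}$, the vector $y_i$ is a positive multiple of $\hat v_k+\hat s_i\hat v_l$, where $\hat s_i=s_iD_k/D_l$. We have
$$\kappa^{-2}\eta_i\le\hat s_i\le\kappa\eta_i\le\kappa^2p_i.$$
Each edge $ij$, with $i\in V_{kl}$, has $\langle y_i,y_j\rangle\ge0$. Hence
$$g_{kl}\le\hat s_iN_l+\hat s_jN_k.\tag{21}$$

Let $t\in V_{kl}$ be a hub. By (8) and Steps 2–3, $V_l$ has at most $(0.512+0.11+2h)\rho<m$ non-isolated vertices. So some $j\in V_l$ has $y_j=v_l$ and $C_{tj}=-1$. Thus $\langle y_t,v_l\rangle\le0$, which gives
$$g_{kl}\ge\hat s_tN_l\ge0.195N_l.$$
Also, $t$ has at least $p_t/h$ neighbours, and their values $\eta_j$ sum to $b$. So some neighbour has $\hat s_j\le\kappa^2hb/\eta_t$. We apply (21) to this edge.

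*If $r=1$,* we obtain
$$0.195N_l\le g_{1l}\le0.52N_l+0.02N_1\qquad(l=2,3).$$
The larger of the positive numbers $g_{12},g_{13}$ is at least $N_1/2$. So it satisfies $0.44\,g_{1l}\le0.52\,g_{23}$. Together with the lower bounds, this puts both $g_{12}$ and $g_{13}$ in $[0.24\,g_{23},\,1.2\,g_{23}]$.

*If $r=2$,* we obtain
$$0.195N_l\le g_{12}\le0.38N_l+0.03N_k\qquad(\{k,l\}=\{1,2\}).$$
Since $N_k\le g_{12}/0.195$, it follows that $2.2\,g_{12}\le N_l\le5.2\,g_{12}$. So both $g_{13}$ and $g_{23}$ lie in $[1.2\,g_{12},\,4.2\,g_{12}]$.

In both cases the three numbers $g_{kl}$ are positive and within a factor 5 of one another. Hence $g_{kl}\ge\frac16\max(N_k,N_l)$. By (21), every edge has $\hat s_i+\hat s_j\ge1/6$. But by (17), an edge avoiding the hubs would have
$$\hat s_i+\hat s_j\le\kappa^2(0.11+0.03)<1/6.$$
So there is no such edge.

### Step 5. Conclusion

If $r=2$, then Step 4 and (7) show that $C$ is equivalent to some $H(K,L)$.

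If $r=1$, let $t\in V_{12}$ and $t'\in V_{13}$ be the hubs. Change the signs of both indices, and use the parts
$$V_3\cup\{t\},\qquad V_2\cup\{t'\},\qquad V_1\setminus\{t,t'\}.$$
These have sizes $m+1$, $m+1$ and $m-1$. Each hub lies in at most one fractional pair, so after reordering we again obtain some $H(K,L)$.

It remains to determine $K$ and $L$. By (2), a $\Lambda$-eigenvector of $H(K,L)$ is determined by the two scalars $(v_1,v_2)$. The eigenspace is two-dimensional, so every pair $(v_1,v_2)$ occurs.

Take $(v_1,v_2)=(1,-1)$, so that $v_3=0$. Write $x_0=X$ and $x_{0'}=-Y$. Then (2) reads
$$X-hKY=\theta=Y-hLX,\tag{22}$$
$$X(1-h^2Q(L))+hY=1-hL,\qquad Y(1-h^2Q(K))+hX=1-hK.\tag{23}$$
By (22), $Y=\theta(1+hL)/(1-h^2KL)>0$ and $(X-Y)(1+hL)=hY(K-L)$.

Suppose that $K>L$. Then $0<X-Y\le hY(K-L)$. Subtracting the equations (23), and using that $Q$ is 2-Lipschitz, gives
$$h(K-L)=(X-Y)(1-h-h^2Q(L))+h^2Y(Q(K)-Q(L))\le h(K-L)\,Y(1+h).$$
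So $Y(1+h)\ge1$. But $X>Y$ and the second equation in (23) give
$$1-hK>Y(1+h-h^2Q(K))\ge Y(1+h)(1-hK),$$
so $Y(1+h)<1$. This is a contradiction. By symmetry, $K=L$.

As in the proof of Lemma 3, the eigenvectors with $(v_1,v_2)=(1,\pm1)$ now give $F_+(\rho,K)=F_-(\rho,K)=0$. Since $m<\rho\le n/3<m+1$, the uniqueness in Lemma 3 yields $(\rho,K)=(\rho_n,K_n)$.

Thus $\Lambda=2\rho_n$, and every maximizer is equivalent to $H(K_n,K_n)$. ∎
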